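\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\title{Intrinsic Hardy-Orlicz spaces by the length-area method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{koebe}{Koebe One-Quarter Theorem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sn}{\partial\D}

\begin{document}

\begin{abstract}
Koskela and Benedict proved that, for a doubling growth function, the Hardy-Orlicz space and its intrinsic counterpart contain the same conformal mappings of the unit disk. We give a short proof from Koebe's one-quarter theorem and a single length-area estimate. No maximal functions or Whitney decompositions are needed, and the lengths of the images of the radii are bounded directly, without the Gehring-Hayman theorem.
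\end{abstract}

\maketitle

\section{Introduction}
By a \textit{growth function} we mean a strictly increasing differentiable function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$, extended to $\infty$ by continuity. It is \textit{doubling} with constant $D$ if $\psi(2t)\le D\psi(t)$ for every $t\geq 0$. Suppose that $f$ is conformal, that is, analytic and injective, on the unit disk $\D$. Write $|f(z)|_I$ for the infimum of the lengths of the curves that join $f(0)$ to $f(z)$ in $f(\D)$. Membership of $f$ in the Hardy-Orlicz space $H^\psi$, respectively in the intrinsic Hardy-Orlicz space $H^\psi_I$, means that for some $\delta>0$
\[
\sup_{0<r<1}\int_{\Sn}\psi(\delta|f(r\omega)|)\,d\sigma<\infty,
\quad\text{respectively}\quad
\sup_{0<r<1}\int_{\Sn}\psi(\delta|f(r\omega)|_I)\,d\sigma<\infty.
\]
The length measure $\sigma$ is normalized throughout so that $\sigma(\Sn)=1$.

The intrinsic spaces were introduced by Koskela and Benedict, and our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{KB}.

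\begin{theorem}\label{mainthm}
For every doubling growth function $\psi$, a conformal mapping of $\D$ lies in $H^\psi$ exactly when it lies in $H^\psi_I$.
\end{theorem}

The argument works with the lengths of the images of the radii, and so it also yields \cite[Corollary 1.2]{KB}.

\begin{corollary}\label{maincor}
For every doubling growth function $\psi$, a conformal mapping $f$ of $\D$ lies in $H^\psi$ exactly when
\[
\int_{\Sn}\psi\left(\int_0^1|f'(s\omega)|\,ds\right)d\sigma<\infty.
\]
\end{corollary}

The doubling assumption cannot be omitted, see \cite[Section 5]{KB}.

The proof in \cite{KB} rests on a good-$\lambda$ inequality, obtained from a Whitney decomposition of the level sets of a non-tangential maximal function. It also calls on the Hardy-Littlewood maximal theorem, a modulus estimate from \cite{BKR} and the Gehring-Hayman theorem \cite{GH}. The good-$\lambda$ method is carried over to conformal densities in \cite{B1}. For $\psi(t)=t^p$ there is a quasiconformal version of the theorem in the recent preprint \cite[Theorem 1.2]{GKLS}, of which we have seen only extracts.

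We replace these tools by a comparison of functions of one variable. A length-area estimate, applied to $f$, controls the lengths of the images of the radii by the \emph{largest} such length in a smaller disk. A Hardy-type inequality controls this largest length by the maximum modulus. The same length-area estimate, applied to $\log f$, controls the maximum modulus by the boundary values of $|f|$.

Each step has predecessors. The description of conformal mappings in $H^p$ by their maximum modulus goes back to Prawitz \cite{Pr} and Hardy and Littlewood \cite{HL}, and was extended in \cite{AK}, \cite{B1} and \cite{B2}. Lemma~\ref{three}(a) below is the radial segment argument of \cite[Theorem 3.3]{AK} and \cite[Theorem 1.1]{B1}. Lemma~\ref{three}(c) is a variant of \cite[Lemma 3.5]{KB}, an estimate that originates in \cite{Z} and \cite{AK}. The absorption step in Section 4 is a standard device, used for rearrangements in \cite{BK}; a related one-variable iteration for the maximum modulus occurs in \cite[Section 3]{BKL}. The simplification comes from two observations. The passage from euclidean size to length can be made for the maxima alone, where it is elementary. Moreover, one arc for each radius is enough to bound the maximum modulus, so that the maximal functions and Carleson measures used for this purpose in \cite{B1} and \cite{BKL} can be dispensed with.

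\section{Basic Definitions}
Given a doubling growth function $\psi$ with constant $D$, we write $C$ for constants that depend only on $D$ and may change at each occurrence. Note that $D\ge1$. Since $a+b\le2\max\{a,b\}$, and by iteration of the doubling condition,
\begin{equation}\label{doubling}
\psi(a+b)\le D\psi(a)+D\psi(b)\qquad\text{and}\qquad\psi(2^ka)\le D^k\psi(a)
\end{equation}
for $a,b\ge0$ and $k\in\mathbb N$. In particular, we may take $\delta=1$ in the definitions of both spaces.

The \textit{decreasing rearrangement} of a continuous function $h:\Sn\to[0,\infty)$ is
\[
h^\#(t)=\min\{\lambda\ge0:\sigma(\{h>\lambda\})\le t\},\qquad 0<t\le1.
\]
We have $h^\#(t)>\lambda$ if and only if $t<\sigma(\{h>\lambda\})$. Thus $h$ and $h^\#$ have the same distribution, and
\begin{equation}\label{rearr}
\int_{\Sn}\psi(h)\,d\sigma=\int_0^1\psi(h^\#(t))\,dt.
\end{equation}

We say that $f$ is conformal on $\overline\D$ if it is conformal on a disk $\{|z|<R\}$ with $R>1$. For such $f$, for $\omega\in\Sn$ and for $0<t\le1$, set
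\[
L(\omega)=\int_0^1|f'(s\omega)|\,ds,\qquad
\ell(t)=\max_{\zeta\in\Sn}\int_0^{1-t}|f'(s\zeta)|\,ds,\qquad
m(t)=\max_{|z|\le1-t}|f(z)|,
\]
and let $\ell(t)=0$ for $t>1$. The functions $\ell$ and $m$ are bounded and non-increasing. The symbol $|f|^\#$ stands for the rearrangement of the restriction of $|f|$ to $\Sn$.

\section{Koebe and length-area estimates}
We need just one result from the theory of univalent functions, see \cite[Corollary 1.4]{Po}.

\begin{koebe}
If $f$ is conformal on the open disk with center $z$ and radius $r$, then its image contains the open disk with center $f(z)$ and radius $r|f'(z)|/4$.
\end{koebe}

Consequently, a conformal mapping $f$ of $\D$ without zeros satisfies
\begin{equation}\label{koebe}
|f'(z)|\le\frac{4|f(z)|}{1-|z|},\qquad z\in\D.
\end{equation}
The length-area estimate is the following.

\begin{lemma}\label{lengtharea}
Let $g$ be conformal on $\overline\D$, let $0<t\le1/2$ and let $\lambda>0$. Then the set
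\[
E=\left\{\omega\in\Sn:\ |g((1-t)\omega)|\le\lambda<\int_{1-t}^1|g'(s\omega)|\,ds\right\}
\]
satisfies $\sigma(E)\le4t$.
\end{lemma}

\begin{proof}
Put $\rho=|g'|$ where $|g|\le2\lambda$, and $\rho=0$ elsewhere. If $\omega\in E$, then the curve $s\mapsto g(s\omega)$, $1-t\le s\le1$, has an initial piece of length $\lambda$, and this piece lies in $\{|w|\le2\lambda\}$. By the Cauchy-Schwarz inequality, and because $s\ge1/2$,
\[
\lambda^2\le\left(\int_{1-t}^1\rho(s\omega)\,ds\right)^2\le2t\int_{1-t}^1\rho(s\omega)^2s\,ds.
\]
Integrate over $E$. Since $g$ is injective and has Jacobian $|g'|^2$, we get
\[
\lambda^2\sigma(E)\le\frac t\pi\iint_{\D}\rho^2\,dx\,dy
=\frac t\pi\operatorname{area}\big(g(\D)\cap\{|w|\le2\lambda\}\big)\le4t\lambda^2.\qedhere
\]
\end{proof}

The next lemma leads from $L$ to $|f|$ by way of $\ell$ and $m$. It does not involve $\psi$.

\begin{lemma}\label{three}
Let $f$ be conformal and without zeros on $\overline\D$. Then
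\begin{enumerate}
\item[(a)] $L^\#(4t)\le\ell(t)+m(t)$ for $0<t\le1/4$;
\item[(b)] $\ell(t)\le\ell(Kt)+4Km(t)$ for $0<t\le1$ and $K\ge1$;
\item[(c)] $m(t)\le e^{48\pi}|f|^\#(t)$ for $0<t\le1/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $L(\omega)>\ell(t)+m(t)$, then $\int_{1-t}^1|f'(s\omega)|\,ds>m(t)\ge|f((1-t)\omega)|$. By Lemma~\ref{lengtharea} with $g=f$ and $\lambda=m(t)$, these points $\omega$ form a set of measure at most $4t$.

(b) By \eqref{koebe}, $|f'(z)|\le4m(t)/t$ for $|z|\le1-t$. The part of a radius on which $1-Kt\le|z|\le1-t$ has length at most $Kt$, so its image has length at most $4Km(t)$.

(c) By the maximum principle there is a point $z_0=(1-t)\omega_0$, $\omega_0\in\Sn$, with $|f(z_0)|=m(t)$. Write $f=f(z_0)e^g$, where $g$ is analytic and $g(z_0)=0$. Since $f$ is injective, so is $g$, and hence $g$ is conformal on $\overline\D$. Let $J\subset\Sn$ be the arc with center $\omega_0$ and $\sigma(J)=6t$; it extends through the angle $6\pi t$ on each side of $\omega_0$. By \eqref{koebe}, $|g'|=|f'/f|\le4/t$ on the circle $|z|=1-t$. Integration along this circle gives
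\[
|g((1-t)\omega)|\le24\pi,\qquad\omega\in J.
\]
Let $E$ be the set in Lemma~\ref{lengtharea} for this $g$ and $\lambda=24\pi$. For $\omega\in J\setminus E$ we have
\[
|g(\omega)|\le|g((1-t)\omega)|+\int_{1-t}^1|g'(s\omega)|\,ds\le48\pi,
\]
and so $|f(\omega)|\ge e^{-48\pi}m(t)$. As $\sigma(J\setminus E)\ge6t-4t>t$, it follows that $|f|^\#(t)\ge e^{-48\pi}m(t)$.
\end{proof}

\section{$H^\psi=H^\psi_I$ for doubling $\psi$}
It remains to integrate the three inequalities of Lemma~\ref{three}.

\begin{lemma}\label{mainlemma}
Let $\psi$ be a doubling growth function with constant $D$, and let $f$ be conformal and without zeros on $\overline\D$. Then
\[
\int_{\Sn}\psi(L(\omega))\,d\sigma\le C\int_{\Sn}\psi(|f(\omega)|)\,d\sigma,
\]
where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
By \eqref{rearr}, Lemma~\ref{three}(a) and \eqref{doubling},
\begin{equation}\label{first}
\int_{\Sn}\psi(L)\,d\sigma=4\int_0^{1/4}\psi(L^\#(4t))\,dt
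\le4D\int_0^1\psi(\ell(t))\,dt+4D\int_0^1\psi(m(t))\,dt.
\end{equation}
Next apply Lemma~\ref{three}(b) with $K=2D$. Since $\ell$ vanishes on $[1,\infty)$,
\begin{align*}
\int_0^1\psi(\ell(t))\,dt&\le D\int_0^1\psi(\ell(2Dt))\,dt+D\int_0^1\psi(8Dm(t))\,dt\\
&\le\frac12\int_0^1\psi(\ell(t))\,dt+C\int_0^1\psi(m(t))\,dt.
\end{align*}
The left side is finite because $\ell$ is bounded, and therefore
\begin{equation}\label{second}
\int_0^1\psi(\ell(t))\,dt\le C\int_0^1\psi(m(t))\,dt.
\end{equation}
Finally, $m$ is non-increasing, so Lemma~\ref{three}(c), \eqref{doubling} and \eqref{rearr} give
\begin{equation}\label{third}
\int_0^1\psi(m(t))\,dt\le6\int_0^{1/6}\psi(m(t))\,dt
\le C\int_0^1\psi(|f|^\#(t))\,dt=C\int_{\Sn}\psi(|f|)\,d\sigma.
\end{equation}
Combining \eqref{first}, \eqref{second} and \eqref{third} proves the lemma.
\end{proof}

A translation and a dilation reduce the general case to this one.

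\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $f$ be a conformal mapping of $\D$. By Liouville's theorem applied to $f^{-1}$, there is a point $w\in\mathbb C\setminus f(\D)$. For $0<r<1$ the mapping $z\mapsto f(rz)-w$ is conformal and without zeros on $\overline\D$. Hence Lemma~\ref{mainlemma} and \eqref{doubling} show that
\begin{equation}\label{final}
\int_{\Sn}\psi\left(\int_0^r|f'(s\omega)|\,ds\right)d\sigma
\le C\psi(|w|)+C\int_{\Sn}\psi(|f(r\omega)|)\,d\sigma,
\end{equation}
with $C$ independent of $r$. By the definition of the intrinsic distance,
\begin{equation}\label{trivial}
|f(r\omega)|-|f(0)|\le|f(r\omega)|_I\le\int_0^r|f'(s\omega)|\,ds.
\end{equation}
If $f\in H^\psi$, then \eqref{final} and the second inequality in \eqref{trivial} give $f\in H^\psi_I$. If $f\in H^\psi_I$, then the first inequality in \eqref{trivial} and \eqref{doubling} give $f\in H^\psi$.
\end{proof}

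\begin{proof}[Proof of Corollary \ref{maincor}]
For $f\in H^\psi$, let $r\to1$ in \eqref{final} and use monotone convergence on the left. The converse is immediate from \eqref{trivial} and \eqref{doubling}.
\end{proof}

\end{document}
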